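\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{claim*}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The sharp exponent in the sparse Cameron--Erd\H{o}s problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alon, Balogh, Morris and Samotij showed that, for $m \ge \sqrt n$, the set $\{1,\ldots,n\}$ has $2^{\Theta(n/m)}\binom{\lceil n/2\rceil}{m}$ sum-free subsets of size $m$. We determine the constant in the exponent: if $\sqrt n \ll m \ll n$, then the number of these sets is $e^{(\kappa+o(1))n/m}\binom{\lceil n/2\rceil}{m}$, where $\kappa \in (0.458,0.505)$ is the value of an explicit convex minimisation problem. We also show that the elements below $n/2$ of a typical such set have a deterministic limit shape. The proof combines a mean-field approximation for sumsets of sparse sets with a rearrangement argument.
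\end{abstract}

\maketitle

\section{Introduction}

How many more sets avoid a given pattern than the extremal examples can account for? For dense sets the answer is often a bounded factor. A sparse set, however, can afford to stray some distance outside an extremal example, and a precise count requires one to understand how it does so.

We consider this question for \emph{sum-free} subsets of $[n]=\{1,\ldots,n\}$, those in which no element is a sum of two (possibly equal) elements. The odd numbers and the integers greater than $n/2$ are extremal examples, each of size $\lceil n/2\rceil$. Green~\cite{Green} and Sapozhenko~\cite{Sap} proved the conjecture of Cameron and Erd\H{o}s~\cite{CE} that $[n]$ has $O(2^{n/2})$ sum-free subsets. The sparse problem, of estimating the number $\mathrm{sf}(n,m)$ of sum-free $m$-subsets of $[n]$, was taken up by Alon, Balogh, Morris and Samotij.

\begin{thmA}[{\cite[Theorem~1.1]{ABMS}}]
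If $1\le m\le\lceil n/2\rceil$, then $\mathrm{sf}(n,m)\le 2^{O(n/m)}\binom{\lceil n/2\rceil}{m}$.
\end{thmA}

For $m\ge\sqrt n$ they gave a lower bound of the same form, with a different constant. Their paper also posed a conjecture on the number of sets with small sumset, which has prompted much further work, see for example~\cite{Campos,CDM,GM}. In another direction, Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST} counted the maximal sum-free sets asymptotically. As far as we know, however, Theorem~A has remained the best upper bound on $\mathrm{sf}(n,m)$ for $\sqrt n\ll m\ll n$, and the constant in its exponent was not known to converge.

The recent work closest to ours is that of Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS}, and independent work of Kwan and Pham (see~\cite[Section~1.3]{JPPS}). They express the probability that a random set of critical density is independent in a locally sparse hypergraph, to first order on the logarithmic scale, as a maximum over all weightings of the vertices. For sum-free subsets of $[n]$, the critical density corresponds to $m=\Theta(\sqrt n)$. In arithmetic problems such maxima are hard to evaluate, because the weights may oscillate: for arithmetic progressions, even the existence of a limit is left open in~\cite{JPPS}. We shall see that for every $\sqrt n\ll m\ll n$ a critical problem appears in two short windows, around $n/2$ and $n$, and that this problem can be solved.

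To state the result, define two probability densities on $(0,1)$ by
$$\xi(s)=\log(1/s)\qquad\text{and}\qquad \rho(r)=2\min\{\log(1/r),\,\log 2\}.$$
Let $\cW$ be the set of square-integrable probability densities on $(0,1)^3$ whose three marginals are $\xi$, $\xi$ and $\rho$, and set
\begin{equation}\label{eq:kappa}
\kappa\,=\,\frac18\,\min_{W\in\cW}\int_{(0,1)^3}W^2 .
\end{equation}
We do not know a closed form for $\kappa$, but we show in Section~\ref{sec:var} that
\begin{equation}\label{eq:num}
0.458\,<\,\frac{\pi^2}{24}+\frac{(1-\log2)^2}{2}\,\le\,\kappa\,\le\,\frac{\pi^2}{6}(1-\log 2)\,<\,0.505.
\end{equation}

\begin{thm}\label{thm:main}
Let $\sqrt n\le m\le\lceil n/2\rceil$, and set $\theta=m/n+n/m^2$. Then
$$\mathrm{sf}(n,m)\,=\,\exp\Big(\big(\kappa+O(\theta^{1/40})\big)\frac nm\Big)\binom{\lceil n/2\rceil}{m}.$$
In particular, the exponent is $(\kappa+o(1))n/m$ whenever $\sqrt n\ll m\ll n$.
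\end{thm}

No such formula can hold when $m=o(\sqrt n)$, since $e^{\Omega(n/m)}\binom{\lceil n/2\rceil}{m}$ then exceeds $\binom nm$. We have not tried to optimise the exponent $1/40$.

Our second theorem describes a typical set. It was shown in~\cite[Theorem~1.2 and Section~6]{ABMS} that if $C\sqrt{n\log n}\le m=o(n)$, then almost every sum-free $m$-set has $\Theta(n/m)$ elements below $n/2$, at total distance $\Theta(n^3/m^3)$ from $n/2$. We obtain asymptotics for both quantities, and remove the logarithm from the hypothesis.

\begin{thm}\label{thm:shape}
There is a continuous decreasing function $f_*\colon\R\to(0,1)$, decaying exponentially at $+\infty$, with the following property. Let $\sqrt n\ll m\ll n$, and let $I$ be a uniformly random sum-free $m$-subset of $[n]$. Then, for each fixed $t\ge0$,
$$\frac{2m}{n}\,\Big|\Big\{x\in I: x\le\frac n2-t\Big(\frac n{2m}\Big)^2\Big\}\Big|\,\to\int_t^\infty f_*(v)\,dv$$
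and
$$\Big(\frac{2m}n\Big)^3\sum_{x\in I,\;x\le n/2}\Big(\frac n2-x\Big)\,\to\int_0^\infty vf_*(v)\,dv$$
in probability.
\end{thm}

The function $f_*$ is constructed together with the minimiser in~\eqref{eq:kappa}, in Proposition~\ref{prop:var}.

The proofs have two parts. The first, which relies on results and methods of~\cite{ABMS}, including Theorem~A, confines the problem to the two windows. The second is a sharp estimate for a weighted count of sets according to the size of their sumset. Given $L\in\N$ and $0<p<1$, let $X=\{-L,\ldots,L-1\}$, write $D(A)$ for the number of non-negative elements of $A+A$, and define
$$Z(p,L)\,=\,\sum_{A\subset X}p^{|A|}(1-p)^{|\{-L,\ldots,-1\}\setminus A|+D(A)}.$$

\begin{thm}\label{thm:Z}
There is $c>0$ such that, if $p$ is sufficiently small and $K=p^2L$ satisfies $1\le K\le p^{-1/30}$, then
$$p\log Z(p,L)\,=\,2\kappa+O\big(K^3p^{1/8}+e^{-cK}\big).$$
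\end{thm}

To prove Theorem~\ref{thm:Z}, we first replace $\log Z$ by a maximum over product measures. This step plays the role of the formula of~\cite{JPPS}. In order to get an explicit error term, we prove it directly by the `low-complexity gradient' method of Chatterjee and Dembo~\cite{CD} and Eldan~\cite{Eldan}, in an entropic form close to that of Austin~\cite{Austin}. We then rule out oscillating weights, using a half-line analogue of the inequalities of Riesz and Pollard (see~\cite{Pollard}). Finally, we parametrise monotone weights by their inverse functions, which makes the problem concave. This last device is McCann's displacement convexity~\cite{McCann}. It has been combined with rearrangement before, in the study of phase boundaries~\cite{CCELM} and of spatially coupled codes~\cite{EMRU}.

Section~\ref{sec:prelim} collects our tools, and Section~\ref{sec:var} solves the variational problem. The lower bound in Theorem~\ref{thm:main} is proved in Section~\ref{sec:lower}. In Section~\ref{sec:tame} we discard the sets that reach too far below $n/2$, and in Section~\ref{sec:Z} we prove Theorem~\ref{thm:Z}. The proofs of Theorems~\ref{thm:main} and~\ref{thm:shape} are completed in Section~\ref{sec:proof}.

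\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and $y_\pm=\max\{\pm y,0\}$. The letter $c$ denotes a positive constant which may change from line to line. It is absolute, as are all implicit constants, unless we indicate otherwise. A $p$-random subset contains each element independently with probability $p$.

\subsection{Two results of Alon, Balogh, Morris and Samotij}

Besides Theorem~A, we need the following statements. (The numbering is that of the arXiv version of~\cite{ABMS}.)

\begin{prop}[{\cite[Proposition~2.3]{ABMS}}]\label{prop:ABMS}
For each $\gamma>0$ there is a $C>0$ such that, if $n$ is even and $m\ge C\sqrt n$, then all but at most $\binom{n/2}{m}$ sum-free $m$-sets $I\subset[n]$ satisfy $|I\setminus J|\le\gamma m$ for some $J\subset[n]$ which is either the set of odd numbers or an interval of size $n/2$.
\end{prop}

\begin{thm}[{\cite[Theorem~1.3]{ABMS}}]\label{thm:ABMS}
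For each $t_0>0$ there is a $C>0$ such that, if $\ell^3\ge Ck$ and $t\ge t_0$, then at most $2^{\ell/100}\big(2etk/(3\ell^2)\big)^\ell$ sets $S$ of $\ell$ positive integers have sum $k$ and satisfy $|S+S|\le tk/\ell$.
\end{thm}

\subsection{Counting sets by their lower half}

We write
$$h=\lfloor n/2\rfloor,\qquad N=\lceil n/2\rceil,\qquad p_0=\frac mN\qquad\text{and}\qquad \nu=\frac{m}{N-m}.$$
If $\theta$ is bounded away from zero, then Theorem~\ref{thm:main} follows from Theorem~A and the trivial bound $\mathrm{sf}(n,m)\ge\binom Nm$. We therefore assume throughout that $\theta$ is sufficiently small. Note that $p_0\le2\theta$, that $1/(p_0m)\le\theta$, and that $n\ge\theta^{-3}$.

For $I\subset[n]$, let $S(I)=\{h-x:x\in I,\ x\le h\}$. For $S\subset\{0,\ldots,h-1\}$, let $k(S)=\sum_{s\in S}(s+1)$, and define the \emph{weight} $w(S)$ to be the number of sum-free $m$-sets $I$ with $S(I)=S$, divided by $\binom Nm$. Our task is to estimate $\sum_Sw(S)$.

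Let $P(S,j)$ and $P_p(S)$ be the probability that $(h-S)\cup T$ is sum-free when $T$ is, respectively, a uniformly random $j$-subset or a $p$-random subset of $\{h+1,\ldots,n\}$. Comparing $\binom N{m-\ell}$ with $\binom Nm$, we find that if $|S|=\ell\le m$, then
\begin{equation}\label{eq:w}
\Big(\frac{m-\ell}N\Big)^\ell P(S,m-\ell)\,\le\,w(S)\,\le\,\nu^\ell P(S,m-\ell).
\end{equation}

\begin{lemma}\label{lem:parts}
Let $y,j,k>0$ and $0<\eta\le1$. The sum of $y^{|S|}$ over all $S$ with $|S|\le j$ and $k(S)\le k$ is at most $\eta^{-2j}\exp\big(2\eta\sqrt{yk}\big)$.
\end{lemma}

\begin{proof}
There are $\binom{\lfloor k\rfloor}{\ell}$ sequences of $\ell$ positive integers with sum at most $k$, so at most $k^\ell/\ell!^2$ of the sets have size $\ell$. The sum is thus at most $\eta^{-2j}\sum_\ell(\eta^2yk)^\ell/\ell!^2$, and $\sum_\ell x^{2\ell}/\ell!^2\le e^{2x}$ for $x\ge0$.
\end{proof}

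The first part of the next lemma is Janson's inequality~\cite[Theorem~2.14]{JLR}. The second holds because $j$ is a median of $\mathrm{Bin}(N,j/N)$.

\begin{lemma}\label{lem:Janson}
\textup{(a)} In a graph with at least $k$ edges and maximum degree at most $d$, a $p$-random set of vertices is independent with probability at most $\exp\big(-kp^2/(2+4dp)\big)$.

\textup{(b)} If $p\le j/N$, then a decreasing property is at most twice as likely to hold for a uniformly random $j$-subset of an $N$-set as for a $p$-random subset.
\end{lemma}

\subsection{The two windows}\label{sec:model}

Let $p$, $L$ and $K$ be as in Theorem~\ref{thm:Z}. For $S\subset\{0,\ldots,L-1\}$, let $Q_p(S)=\E\,(1-p)^{D(A)}$, where $A$ is the union of $S$ and a $p$-random subset of $\{-L,\ldots,-1\}$.

\begin{lemma}\label{lem:window}
Let $L\le n/10$ and $S\subset\{0,\ldots,L-1\}$. Whether $(h-S)\cup T$ is sum-free depends only on the elements of $T$ in $(h,h+L]\cup(2h-2L,n]$, and
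$$(1-p)Q_p(S)\le P_p(S)\le Q_p(S).$$
\end{lemma}

\begin{proof}
If $x+y=z$ in $(h-L,n]$, then $x,y\in(h-L,h+L]$ and $z\in(2h-2L,n]$, and these two windows are disjoint. Let $h-A$ be the part of $(h-S)\cup T$ in the first window. Then $(h-S)\cup T$ is sum-free if and only if $T$ misses $2h-(A+A)$. This set has $D(A)$ or $D(A)+1$ elements in $[n]$, all of them in the second window.
\end{proof}

To prove Theorem~\ref{thm:shape} we need a tilted version of $Z$. Given $\varphi\colon[0,\infty)\to[-1,1]$, set $\lambda_x=p/(1-p)$ for $x<0$ and $\lambda_x=pe^{\varphi(p^2x)}$ for $x\ge0$, so that $\lambda_x\le3p$. Put $\beta=-\log(1-p)$ and
\begin{equation}\label{eq:Zphi}
Z_\varphi\,=\,e^{-\beta L}\sum_{A\subset X}e^{-\beta D(A)}\prod_{x\in A}\lambda_x\,=\sum_{S\subset\{0,\ldots,L-1\}}p^{|S|}Q_p(S)\prod_{s\in S}e^{\varphi(p^2s)}.
\end{equation}
Thus $Z_0=Z(p,L)$. Write $\Ent$ for Shannon entropy. By the Gibbs variational principle, every random set $A\subset X$ satisfies
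\begin{equation}\label{eq:Gibbs}
\log Z_\varphi\,\ge\,-\beta L+\Ent(A)+\sum_{x\in X}\PP(x\in A)\log\lambda_x-\beta\,\E D(A),
\end{equation}
with equality when the law of $A$ is proportional to $e^{-\beta D(A)}\prod_{x\in A}\lambda_x$.

For $q\in[0,1]^X$, let $B_q$ contain each $x\in X$ independently with probability $q_x$, and let $\cM_\varphi(q)$ be the right-hand side of~\eqref{eq:Gibbs} for $A=B_q$. Define
$$\Lambda(y)=y\log(e/y)\qquad\text{and}\qquad y_u=\frac12\sum_{x+x'=u}q_xq_{x'},$$
and note that $\Lambda(y)=\int_0^y\xi$ for $0\le y\le1$. If $q\in[0,3p]^X$, then coordinate $x$ has entropy $\Lambda(q_x)+O(p^2)$. Moreover $\PP(u\notin B_q+B_q)=e^{-y_u}+O(p)$, since the pairs with sum $u$ are disjoint. Hence, for such $q$,
\begin{equation}\label{eq:M}
p\cM_\varphi(q)=-K+p^2\sum_{x\in X}\Lambda\Big(\frac{q_x}p\Big)-p^2\sum_{u\ge0}\big(1-e^{-y_u}\big)+p\sum_{x=0}^{L-1}q_x\varphi(p^2x)+O(Kp).
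\end{equation}

\section{A variational problem}\label{sec:var}

In this section we study the problem dual to~\eqref{eq:kappa}, which will turn out to be the continuous limit of~\eqref{eq:M}. Let $\cP$ be the set of pairs $(a,b)$ of real functions on $(0,1)$ such that $a$ is non-increasing, $b$ is non-negative and non-decreasing, and $\xi a$ and $\xi b$ are integrable. For such a pair, put $z(s,t,r)=a(s)+a(t)-b(r)$,
$$\Psi(a,b)=\int_0^1\xi\,(a-b)-\frac14\int_{(0,1)^3}z_+^2\qquad\text{and}\qquad H(v)=\iint\big(v+a(t)-b(r)\big)_+\,dt\,dr.$$
If $W\in\cW$, then $\frac12\int Wz=\int\xi a-\frac12\int\rho b$. Completing the square gives
\begin{equation}\label{eq:dual}
\Psi(a,b)=\frac14\int W^2-\frac14\int(W-z_+)^2-\frac12\int Wz_--\int(\xi-\log2)_+\,b.
\end{equation}

\begin{lemma}\label{lem:compact}
Every sequence $(a_j,b_j)\in\cP$ with $\Psi(a_j,b_j)\ge-1$ has a subsequence which converges pointwise to some $(a,b)\in\cP$, and along which $\limsup\Psi(a_j,b_j)\le\Psi(a,b)$.
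\end{lemma}

\begin{proof}
We suppress the index $j$; all bounds are uniform in it. Apply~\eqref{eq:dual} with $W=\xi(s)\xi(t)\rho(r)$. This bounds $\|z_+\|_2$ and $\int Wz_-$, and hence $\int W|z|$. It also bounds $\int(\xi-\log2)_+b$, and hence $b(1/4)$. Restricting to $r\le1/4$, we obtain a bound on $\iint\xi(s)\xi(t)|a(s)+a(t)|$. By Jensen's inequality this bounds $|\int\xi a|$ and $\int\xi\,|a+\int\xi a|$, and therefore $\int\xi|a|$. Also $\int\xi b\le\int\xi a+1$. By monotonicity, $a$ and $b$ are now bounded at each point of $(0,1)$. Finally, $z\ge a(s)-O(1)$ when $t,r\le1/4$, so $\|a_+\|_2$ is bounded.

Helly's selection theorem gives a pointwise convergent subsequence. Along it $\int\xi a_+$ converges to the corresponding integral for the limit, since $\xi\in L^2$ and $\|a_+\|_2$ is bounded. Fatou's lemma applies to $\int\xi a_-$, $\int\xi b$ and $\int z_+^2$.
\end{proof}

\begin{prop}\label{prop:var}
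The minimum in~\eqref{eq:kappa} is attained, and $\max_\cP\Psi=2\kappa$. The maximiser $(a_*,b_*)$ is unique up to null sets, and $a_*$ is the inverse of a decreasing bijection $f_*\colon\R\to(0,1)$ with $f_*(v)=O(e^{-cv})$ for $v\ge0$.
\end{prop}

\begin{proof}
Since $\Psi(0,0)=0$, a maximiser $(a_*,b_*)$ exists by Lemma~\ref{lem:compact}. Let $z_*$ and $H_*$ be the associated functions, and put $W_*=(z_*)_+$. Rearranging $a$ in decreasing order and $b$ in increasing order preserves $\int z_+^2$ and does not decrease $\int\xi(a-b)$. Hence no bounded perturbation of $(a_*,b_*)$ which keeps $b\ge0$, monotone or not, can increase $\Psi$.

Varying $a$ shows that the first two marginals of $W_*$ are $\xi$. Varying $b$ shows that the third marginal $\rho_*$ is at most $2\xi$, with equality almost everywhere on $\{b_*>0\}$. On the other hand, $\rho_*$ is at most the constant $\sigma=\iint(a_*(s)+a_*(t))_+$, with equality on $\{b_*=0\}$. So $\rho_*=\min\{2\xi,\sigma\}$, and $\int\rho_*=1$ forces $\sigma=2\log2$. Thus $W_*\in\cW$, and $b_*=0$ on $(0,1/2)$. By~\eqref{eq:dual},
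$$\frac14\int W_*^2=\Psi(a_*,b_*)\le\frac14\int W^2\qquad\text{for every }W\in\cW,$$
which proves the first assertion.

The function $H_*$ is finite, convex and non-decreasing, and tends to $0$ at $-\infty$. The identity for the first marginal reads $H_*(a_*(s))=\log(1/s)$. So $a_*$ is unbounded above, and it follows from the definition of $H_*$ that $H_*$ is strictly increasing. We may therefore take $f_*=e^{-H_*}$; it decays exponentially because $H_*$ is convex.

Finally, let $(a,b)$ be any maximiser. By~\eqref{eq:dual} with $W=W_*$, we have $z_+=W_*$ almost everywhere and $b=0$ on $(0,1/2)$. Hence $a(s)+a(t)=a_*(s)+a_*(t)$ for almost all $(s,t)$ at which the right-hand side is positive. This gives $a=a_*$ almost everywhere on $\{a_*>0\}$. Since $a_*$ is unbounded above, taking $t$ small gives first $a=a_*$, and then $b=b_*$, almost everywhere.
\end{proof}

We shall also need a stability statement for functions which are not monotone. A \emph{profile} is a measurable $f\colon\R\to[0,1]$ which equals $\one_{(-\infty,0)}$ outside a bounded set. For $0<s<1$, define
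$$E_s=\{v:f(v)>s\}\qquad\text{and}\qquad a_f(s)=\big|E_s\cap[0,\infty)\big|-\big|(-\infty,0)\setminus E_s\big|.$$
Given $b$ with $(a_f,b)\in\cP$, let $H$ be the function associated with this pair, and set
$$\Gamma(f,b)=\int_0^1\int_{E_s\triangle(-\infty,a_f(s))}\big|H(v)-H(a_f(s))\big|\,dv\,ds.$$
Let $\cF(f)=\sup_b\big(\Psi(a_f,b)-\Gamma(f,b)/2\big)$, and note that $\cF(f)\le2\kappa$.

\begin{lemma}\label{lem:stable}
If $f_j$ are profiles with $\cF(f_j)\to2\kappa$, then $f_j\to f_*$ in $L^1$ on every bounded interval.
\end{lemma}

\begin{proof}
Write $a_j=a_{f_j}$, and choose $b_j$ with $\Psi(a_j,b_j)\to2\kappa$ and $\Gamma(f_j,b_j)\to0$. It suffices to prove convergence along a subsequence. By Lemma~\ref{lem:compact} and Proposition~\ref{prop:var}, we may assume that $(a_j,b_j)\to(a_*,b_*)$ almost everywhere. We may also assume that the inner integral in $\Gamma(f_j,b_j)$ tends to zero for almost every $s$.

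For each $V>0$, the slope of $H_j$ on $[-V,\infty)$ is at least the measure of the set $\{(t,r):a_j(t)-b_j(r)>V\}$. This has positive lower limit, because $a_*$ is unbounded above. Hence, for almost every $s$ and every $V>|a_*(s)|$, the integral of $|v-a_j(s)|$ over $\big(\{f_j>s\}\triangle(-\infty,a_j(s))\big)\cap[-V,V]$ tends to zero, and so does the measure of this set. Since $\{f_*>s\}=(-\infty,a_*(s))$, the lemma follows by integrating over $s$, using dominated convergence.
\end{proof}

We finish this section by verifying the numerical bounds on $\kappa$.

\begin{proof}[Proof of~\eqref{eq:num}]
Let $\psi(s)=\xi(s)-\xi(1-s)$. Then $\int\psi^2=\pi^2/3$ and $\int_0^1(v+\psi(t))_+\,dt=\log(1+e^v)$. It follows that $W=(\psi(s)+\psi(t))_+\,\rho(r)$ lies in $\cW$, and that $\int W^2=\frac{\pi^2}3\int\rho^2=\frac{4\pi^2}3(1-\log2)$. This gives the upper bound.

For the lower bound, let $W\in\cW$ and put $W'(s,t,r)=W(1-s,1-t,1-r)$. The marginals of $W-W'$ have mean zero, so they are its projections onto three orthogonal subspaces. Since $WW'\ge0$,
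\[
2\int W^2\ge\int(W-W')^2\ge2\int\psi^2+\int_0^1\big(\rho(r)-\rho(1-r)\big)^2dr=\frac{2\pi^2}3+8(1-\log2)^2.\qedhere
\]
\end{proof}

\section{The lower bound}\label{sec:lower}

We obtain the lower bound in Theorem~\ref{thm:Z} by sampling according to $f_*$, and then transfer it to sets of size exactly $m$.

\begin{lemma}\label{lem:Zlower}
In the setting of Theorem~\ref{thm:Z}, we have $p\log Z(p,L)\ge2\kappa-O(Kp+e^{-cK})$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:Gibbs} and~\eqref{eq:M} with $\varphi=0$ and $q_x=pf_*(p^2x)$. Since $\Lambda(f_*)$ is decreasing and decays exponentially,
$$-K+p^2\sum_{x\in X}\Lambda(q_x/p)\,\ge\int_{-K}^K\big(\Lambda(f_*)-\one_{(-\infty,0)}\big)\,\ge\int\xi a_*-O(e^{-cK}).$$
Let $y(v)=\frac12\int_\R f_*(x)f_*(v-x)\,dx=\frac12\iint(a_*(s)+a_*(t)-v)_+\,ds\,dt$. Since $f_*$ is decreasing, so is $y$, and $y_u\le y(p^2(u-1))$. Let $g(v)$ be the measure of $\{r:b_*(r)\le v\}$. The inequality $e^{-y}\ge\Lambda(g)-gy$, valid for all $g\ge0$, now gives
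$$p^2\sum_{u\ge0}\big(1-e^{-y_u}\big)\le2p^2+\int_0^\infty\big(1-\Lambda(g)+gy\big)\,dv=2p^2+\int\xi b_*+\frac14\int(z_*)_+^2.$$
Since $\Psi(a_*,b_*)=2\kappa$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\sum_Sw(S)\ge\exp\big((2\kappa-O(\theta^{1/40}))/p_0\big)$.
\end{prop}

\begin{proof}
Set $p=(1+\theta^{1/4})p_0$ and $L=\lceil\theta^{-1/32}/p_0^2\rceil$. Then $L\le n/10$, and $K=p^2L=\Theta(\theta^{-1/32})$ lies in $[1,p^{-1/30}]$. Since $m\ge1/(\theta p_0)$, Chernoff's inequality gives
$$\PP\big(\mathrm{Bin}(N,p)<m\big)\le e^{-\sqrt\theta m/4}\le e^{-Lp}.$$
Let $S\subset\{0,\ldots,L-1\}$ have size $\ell\le10Lp$, and note that $\ell/m=O(\theta^{31/32})$. By monotonicity and Lemma~\ref{lem:window},
$$P(S,m-\ell)\ge P(S,m)\ge(1-p)Q_p(S)-e^{-Lp}.$$
Moreover, $((m-\ell)/N)^\ell\ge p^\ell e^{-O(\theta^{1/4}Lp)}$. The sum of $p^{|S|}$ over all $S\subset\{0,\ldots,L-1\}$ is at most $e^{Lp}$, and the sets with $|S|>10Lp$ contribute at most $\sum_{\ell\ge1}(e/10)^\ell\le1$ to it. Hence, by~\eqref{eq:w} and~\eqref{eq:Zphi},
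$$\sum_Sw(S)\ge e^{-O(\theta^{1/4}Lp)}\big((1-p)Z(p,L)-2\big).$$
The proposition follows from Lemma~\ref{lem:Zlower}, since $\kappa>0$.
\end{proof}

\section{Sets which reach far below $n/2$}\label{sec:tame}

Call $S$ \emph{tame} if $|S|\le C_0/p_0$ and $k(S)\le C_0/p_0^3$, where $C_0$ is a large absolute constant. In this section we show that the remaining sets are negligible.

\begin{prop}\label{prop:tame}
The sets which are not tame have total weight at most $e^{O(\theta/p_0)}$.
\end{prop}

The proof adapts~\cite[Sections~4 and~6]{ABMS}. We include it because the structural theorem of that paper assumes that $m\ge C\sqrt{n\log n}$.

\begin{proof}
We choose, in this order, a large integer $R$, a small $\delta>0$ and a large $C_1$, and set $C_0=RC_1^2$. Write $\ell=|S|$, $k=k(S)$ and $\bar\ell=\max\{\ell,1/p_0\}$. Every set which is not tame is covered by one of the following three claims.

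\begin{claim}
The sets with $\ell>\delta m$ have total weight at most $e^{O(\theta/p_0)}$.
\end{claim}

\begin{proof}[Proof of Claim 1]
Let $\gamma>0$ be small compared with $\delta$. By Proposition~\ref{prop:ABMS}, applied to $[2N]$, we need only count the sets $I$ with $j:=|I\setminus J|\le\gamma m$, where $J$ is the set of odd numbers or $J=(i,i+N]$ for some $0\le i\le N$. We shall use the bounds
\begin{equation}\label{eq:outside}
\binom N{m-j}\le\nu^j\binom Nm\qquad\text{and}\qquad\sum_{j\le\gamma m}\binom nj\nu^j\le\sum_{j\le\gamma m}\frac{(3m)^j}{j!}\le\Big(\frac{3e}\gamma\Big)^{\gamma m}.
\end{equation}

Suppose that $J=(i,i+N]$. If $i\le(1-\delta/4)N$, then Theorem~A, applied to $[i+N]$, leaves at most $e^{O(n/m)}(1-\delta/9)^{m-j}\binom N{m-j}$ choices for $I\cap J$. Otherwise $J\cap[h]$ has at most $\delta N/4$ elements, at least $\delta m/2$ of which lie in $I$. Hoeffding's inequality then leaves at most $e^{-\delta^2(m-j)/8}\binom N{m-j}$ choices. Since $n/m\le\theta m$, both bounds are at most $e^{-\delta^2m/20}\binom N{m-j}$. By~\eqref{eq:outside}, the intervals contribute weight at most $(N+1)(3e/\gamma)^{\gamma m}e^{-\delta^2m/20}\le1$.

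Now let $J$ be the set of odd numbers, and fix the $j$ even elements of $I$. Join two distinct odd numbers in $[n]$ if their sum or difference is one of these elements. Each even element gives at least $n/5$ edges and each edge arises at most twice, so there are at least $jn/10$ edges. The maximum degree is at most $3j$, and $I\cap J$ is an independent set. By Lemma~\ref{lem:Janson} and~\eqref{eq:outside}, the weight contributed is at most
$$\sum_{j\le\gamma m}\frac{(3m)^j}{j!}\cdot2\big(e^{-cjm^2/n}+e^{-cm}\big)\le2\exp\big(3me^{-cm^2/n}\big)+1.$$
This suffices, since $me^{-cm^2/n}=O(n^2/m^3)$ and $\theta/p_0\ge(1+n^2/m^3)/2$.
\end{proof}

\begin{claim}
The sets with $\ell\le\delta m$ and $k\ge R\bar\ell^2/p_0$ have total weight at most $1$.
\end{claim}

\begin{proof}[Proof of Claim 2]
Join two elements of $\{h+1,\ldots,n\}$ if their difference lies in $h-S$. This graph has at least $k-\ell\ge k/2$ edges and maximum degree at most $2\ell$. Applying Lemma~\ref{lem:Janson} with $p=p_0/2$, we get $P(S,m-\ell)\le2\exp\big(-kp_0/(80\bar\ell)\big)$. By~\eqref{eq:w} and Lemma~\ref{lem:parts} with $\eta=1$, the $\ell$-sets with $i\le kp_0/\bar\ell^2<i+1$ therefore have total weight at most
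$$2\exp\big((4\sqrt i-i/80)\bar\ell\,\big).$$
If $R$ is large, then the sum over $i\ge R$ is at most $e^{-\bar\ell}$. Finally, $\sum_{\ell\ge0}e^{-\bar\ell}\le1$.
\end{proof}

\begin{claim}
The sets with $C_1/p_0\le\ell\le\delta m$ and $k\le R\ell^2/p_0$ have total weight at most $1$.
\end{claim}

\begin{proof}[Proof of Claim 3]
Fix $\ell$, and split $S$ into $S'=\{s\in S:s<h/2\}$ and $S''=S\setminus S'$. Then $|S''|\le2k/h\le\eta\ell$, where $\eta=3R\delta\le1/100$. By Lemma~\ref{lem:parts}, the sum of $\nu^{|S''|}$ over the possible sets $S''$ is at most $\eta^{-2\eta\ell}e^{2\eta\sqrt{2R}\,\ell}\le1.01^\ell$, as $\delta$ is small.

Next fix $\ell'=|S'|$, $k'=k(S')$ and $d=|S'+S'|$; there are $O(\ell^6)$ choices. Let $y=\max\{dp_0/\ell',1/e\}$. We apply Theorem~\ref{thm:ABMS} to $S'+1$ with $t=y\ell'^2/(p_0k')\ge1/(3R)$, which is permitted because $\ell'^3/k'\ge C_1/(2R)$. It shows that there are at most $2^{\ell'/100}\big(2ey/(3p_0)\big)^{\ell'}$ choices for $S'$. A sum-free set containing $h-S'$ misses $2h-(S'+S')\subset(h,n]$, so $P(S,m-\ell)\le(1-d/N)^{m-\ell}\le e^{-0.99p_0d}$. Since $\nu\le1.01p_0$,
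$$2^{\ell'/100}\Big(\frac{2ey\nu}{3p_0}\Big)^{\ell'}e^{-0.99p_0d}\le\Big(2^{1/100}\cdot\frac23\cdot\frac{1.01}{0.99}\Big)^{\ell'}\le0.7^\ell.$$
By~\eqref{eq:w}, the total weight is at most $\sum_{\ell\ge C_1/p_0}O(\ell^6)\,0.707^\ell\le1$.
\end{proof}

Adding the three bounds proves the proposition.
\end{proof}

\section{Entropy, rearrangement and sumsets}\label{sec:Z}

In this section we prove Theorem~\ref{thm:Z}, using the notation of Section~\ref{sec:model}. We begin by showing that product measures are nearly optimal in~\eqref{eq:Gibbs}. The idea is that the cost of adding a point $x$ to $A$ is essentially a convolution, so for most $x$ it is almost determined by a few Fourier coefficients. Revealing these costs little entropy, and makes the coordinates of $A$ nearly independent. We round the coefficients at random, so that they rarely give away the status of any one point.

\begin{prop}\label{prop:MF}
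For every $\varphi\colon[0,\infty)\to[-1,1]$, there is a $q$ with $0\le q_x\le\lambda_x/(1+\lambda_x)$ for all $x\in X$ such that $\log Z_\varphi\le\cM_\varphi(q)+O(K^3p^{-7/8})$.
\end{prop}

\begin{proof}
Let $A$ be the random set which gives equality in~\eqref{eq:Gibbs}. Write $\sigma_x(y)=\lambda_xe^{-y}/(1+\lambda_xe^{-y})$ and $d_x=D(A\cup\{x\})-D(A\setminus\{x\})\ge0$. Then
$$\pi_x:=\PP\big(x\in A\mid A\setminus\{x\}\big)=\sigma_x(\beta d_x)\le3p.$$
So $A$ is stochastically dominated by a $3p$-random subset of $X$. In particular, $|A|\le7Lp$ with probability $1-e^{-\Omega(1/p)}$.

\medskip\noindent\textbf{Step 1:} \emph{Fourier coefficients.}
Let $M=4L$ and $U=\{0,\ldots,2L-1\}\setminus(A+A)$. Regarding $A$ and $U$ as subsets of $\ZZ_M$, define $G(x)=\beta|(x+A)\cap U|$. There is no wrap-around for $x\in X$, so
\begin{equation}\label{eq:G}
|\beta d_x-G(x)|\le\beta\qquad\text{for every }x\in X\setminus A.
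\end{equation}
We have $G(x)=\sum_{j\in\ZZ_M}\alpha_j\gamma_je^{2\pi ijx/M}$, where
$$\alpha_j=\beta\sum_{y\in A}e^{2\pi ijy/M}\qquad\text{and}\qquad\gamma_j=\frac1M\sum_{u\in U}e^{-2\pi iju/M}.$$
By Parseval's identity, $\sum_j|\gamma_j|^2\le1$, and $\sum_j|\alpha_j|^4$ is $\beta^4M$ times the number of solutions of $y_1+y_2=y_3+y_4$ in $A$. The expected number of solutions is $O(L^3p^4+L^2p^2)=O(K^3/p^2)$, so $\E\sum_j|\alpha_j|^4=O(K^4)$. By H\"older's inequality,
\begin{equation}\label{eq:43}
\E\sum_j|\alpha_j\gamma_j|^{4/3}\le\E\Big(\sum_j|\alpha_j|^4\Big)^{1/3}=O(K^{4/3}).
\end{equation}

\medskip\noindent\textbf{Step 2:} \emph{Rounding.}
Set $\eps=Kp^{3/8}$, and let $\omega$ be uniform on $[1/3,2/3]$ and independent of $A$. Round the real and imaginary parts of each $\alpha_j\gamma_j$ by the map $y\mapsto\eps\lfloor y/\eps+\omega\rfloor$. This map sends $(-\eps/3,\eps/3)$ to zero, and moves each $y$ by at most $3\min\{|y|,\eps\}$. Let $Y$ consist of $\omega$ and the rounded coefficients. Let $\tilde G$ be the positive part of the real part of the function which has these coefficients. By Parseval's identity and~\eqref{eq:43}, the expected mean square of $G-\tilde G$ is $O(\eps^{2/3}K^{4/3})=O(K^2p^{1/4})$. Therefore
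\begin{equation}\label{eq:Gt}
\E\sum_{x\in X}|G(x)-\tilde G(x)|=O(LKp^{1/8}).
\end{equation}
Let $J=\{j:|\alpha_j\gamma_j|\ge\eps/4\}$, so that $\E|J|=O(p^{-1/2})$ by~\eqref{eq:43}. At most $|J|$ rounded coefficients are non-zero, and each has $p^{-O(1)}$ possible positions and values. Since $\omega$ is independent of $A$, it follows that
\begin{equation}\label{eq:ent}
\Ent(A)\le\Ent(A\mid Y)+O\big(p^{-1/2}\log(1/p)\big).
\end{equation}

\medskip\noindent\textbf{Step 3:} \emph{Conditioning on $Y$.}
Call $x$ \emph{pivotal} if $A\cup\{x\}$ and $A\setminus\{x\}$ give different values of $Y$, for the given $\omega$. Suppose that $|A|\le7Lp$. Adding or removing $x$ changes $\alpha_j$ by $\beta$ in modulus, and $\gamma_j$ by at most $(|A|+1)/M$. It therefore changes $\alpha_j\gamma_j$ by $O(Kp)$, which is less than $\eps/12$. So only the coefficients indexed by $J$ can be rounded differently, and for each of them this has probability $O(Kp/\eps)=O(p^{5/8})$ over the choice of $\omega$. Hence each $x$ is pivotal with probability $O(p^{1/8})$.

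Whether $x$ is pivotal is determined by $A\setminus\{x\}$ and $\omega$. The conditional probability $\pi_x'=\PP(x\in A\mid A\setminus\{x\},Y)$ equals $\one[x\in A]$ if $x$ is pivotal, and $\pi_x$ otherwise. Thus
$$\E|\pi'_x-\pi_x|\le2\,\E\big[\pi_x\one[x\text{ is pivotal}]\big]=O(p^{9/8}).$$
Let $\tilde\pi_x=\sigma_x(\tilde G(x))$, which is a function of $Y$. On $[0,\infty)$ the function $\sigma_x$ is bounded by $3p$ and is $3p$-Lipschitz. So~\eqref{eq:G} gives $|\pi_x-\tilde\pi_x|\le3p\big(\beta+\one[x\in A]+|G(x)-\tilde G(x)|\big)$. Together with~\eqref{eq:Gt}, this yields
\begin{equation}\label{eq:pi}
\sum_{x\in X}\E|\pi_x'-\tilde\pi_x|=O(LKp^{9/8})=O(K^2p^{-7/8}).
\end{equation}

\medskip\noindent\textbf{Step 4:} \emph{Comparison with a product measure.}
Put $\bar q_x=\PP(x\in A\mid Y)$ and $q_x=\min\{\bar q_x,\sigma_x(0)\}$. Since $\tilde\pi_x\le\sigma_x(0)$, Jensen's inequality gives $\E|q_x-\tilde\pi_x|\le\E|\bar q_x-\tilde\pi_x|\le\E|\pi_x'-\tilde\pi_x|$. So~\eqref{eq:pi} also holds with $q_x$ in place of $\tilde\pi_x$.

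Given $Y$, generate $A$ and $B=B_q$ one coordinate at a time, using the same uniform random variable for both sets at each coordinate (Marton's coupling~\cite{Marton}). The probability that $x\in A$, given $Y$ and the earlier coordinates of $A$, is a conditional expectation of $\pi_x'$. Hence
$$\E|A\triangle B|\le\sum_{x\in X}\E|\pi_x'-q_x|=O(K^2p^{-7/8}).$$
Now $|D(A)-D(B)|\le(|A|+|B|)\,|A\triangle B|$, and $|A|,|B|\le7Lp$ with probability $1-e^{-\Omega(1/p)}$. It follows that
\begin{equation}\label{eq:D}
\beta\,\E D(A)=\beta\,\E D(B)+O(K^3p^{-7/8}).
\end{equation}
Finally, the function $\chi_x(y)=-y\log y-(1-y)\log(1-y)+y\log\lambda_x$ is maximised at $y=\sigma_x(0)$. By subadditivity of entropy,
$$\Ent(A\mid Y)+\sum_x\PP(x\in A)\log\lambda_x\le\E\sum_x\chi_x(\bar q_x)\le\E\sum_x\chi_x(q_x).$$
With~\eqref{eq:ent} and~\eqref{eq:D}, this gives $\log Z_\varphi\le\E\,\cM_\varphi(q)+O(K^3p^{-7/8})$, so some value of $q$ is as required.
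\end{proof}

The vector $q$ might still have arithmetic structure; it could, for instance, favour the even numbers in order to make the sumset smaller. The next lemma shows that this does not pay.

\begin{lemma}\label{lem:rearr}
Let $q\in[0,p]^X$, and let $f$ be the profile which equals $q_x/p$ on $[p^2x,p^2(x+1))$ for each $x\in X$, and equals $\one_{(-\infty,0)}$ outside $[-K,K)$. Then $p\cM_0(q)\le\cF(f)+O(Kp)$.
\end{lemma}

\begin{proof}
Write $f_x=f(p^2x)$ for $x\in\ZZ$. Set $g_u=e^{-y_u}$ for $u\ge0$, and $g_u=0$ for $u<0$. Let $a=a_f$ and $b(r)=p^2|\{u\ge0:g_u\le r\}|$, and let $z$ and $H$ be associated with $(a,b)\in\cP$. Since $\Lambda(y)=\int_0^y\xi$, we have
$$-K+p^2\sum_{x\in X}\Lambda(f_x)=\int\xi a\qquad\text{and}\qquad p^2\sum_{u\ge0}\big(1-\Lambda(g_u)\big)=\int\xi b.$$
For $u\ge0$ we have $g_u=\Lambda(g_u)-g_uy_u$ and $2y_u=p^2\sum_{x\in\ZZ}f_xf_{u-x}$. So~\eqref{eq:M} becomes
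\begin{equation}\label{eq:cubic}
p\cM_0(q)=\int\xi(a-b)-\frac{p^4}2\sum_{x,x'\in\ZZ}f_xf_{x'}g_{x+x'}+O(Kp).
\end{equation}

Fix $x\in\ZZ$ and $t,r\in(0,1)$. For every large integer $V$, the set $\{x+x':f_{x'}>t\}$ has exactly $V+x+a(t)/p^2$ elements in $[-V,\infty)$, while $\{u\in\ZZ:g_u\le r\}$ has exactly $V+b(r)/p^2$. Hence
$$p^2\big|\{x':f_{x'}>t,\ g_{x+x'}>r\}\big|\ge\big(p^2x+a(t)-b(r)\big)_+.$$
Integrating over $t$ and $r$ gives $p^2\sum_{x'}f_{x'}g_{x+x'}\ge H(p^2x)$. The function $H$ is $1$-Lipschitz and vanishes on $(-\infty,-K]$, so
$$p^4\sum_{x,x'}f_xf_{x'}g_{x+x'}\ge\int_\R fH-O(Kp^2)=\int_0^1\int_{E_s}H(v)\,dv\,ds-O(Kp^2).$$
The sets $E_s\setminus(-\infty,a(s))$ and $(-\infty,a(s))\setminus E_s$ have equal measure, and $H$ is non-decreasing. The last double integral therefore equals
$$\int_0^1\int_{-\infty}^{a(s)}H(v)\,dv\,ds+\Gamma(f,b)=\frac12\int z_+^2+\Gamma(f,b).$$
Substituting into~\eqref{eq:cubic}, we obtain $p\cM_0(q)\le\Psi(a,b)-\Gamma(f,b)/2+O(Kp)$.
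\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
The lower bound is Lemma~\ref{lem:Zlower}. When $\varphi=0$ we have $\lambda_x/(1+\lambda_x)\le p$ for every $x$. So the upper bound follows from Proposition~\ref{prop:MF}, Lemma~\ref{lem:rearr} and the inequality $\cF(f)\le2\kappa$.
\end{proof}

Combined with Lemma~\ref{lem:stable}, the same argument controls the effect of a small tilt.

\begin{lemma}\label{lem:tilt}
Let $\varphi\colon[0,\infty)\to[-1,1]$ be continuous with compact support, and let $\eps>0$. There is a $\tau\in(0,1)$ such that, as $p\to0$ with $1\le K\le p^{-1/30}$,
$$p\log Z_{\tau\varphi}\le2\kappa+\tau\Big(\int_0^\infty\varphi f_*+\eps\Big)+o(1).$$
\end{lemma}

\begin{proof}
Let $q$ be given by Proposition~\ref{prop:MF} for the function $\tau\varphi$, so that $q_x\le pe^\tau$. Replace each $q_x$ by $\min\{q_x,p\}$. In~\eqref{eq:M}, this does not decrease $\Lambda(q_x/p)$ or increase $y_u$, and it changes the term involving the tilt by $O_\varphi(\tau^2)$. If $f$ is the resulting profile, then Lemma~\ref{lem:rearr} gives
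$$p\log Z_{\tau\varphi}\le\cF(f)+\tau\int_0^\infty\varphi f+O_\varphi(\tau^2)+o(1).$$
By Lemma~\ref{lem:stable} there is a $\delta=\delta(\varphi,\eps)>0$ such that every profile satisfies $\cF(f)\le2\kappa-\delta$ or $\int_0^\infty\varphi(f-f_*)\le\eps/2$. In both cases the required bound holds if $\tau$ is small enough in terms of $\varphi$, $\eps$ and $\delta$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:shape}}\label{sec:proof}

Both theorems follow from a single inequality, which compares the weight of the tame sets with $Z_\varphi$. Given $4\le K_0\le\theta^{-1/32}$, set
$$p=\frac{m-C_0/p_0}N=(1-O(\theta))p_0\qquad\text{and}\qquad L=\lceil K_0/p_0^2\rceil.$$
Then $L\le n/10$, and $K=p^2L=\Theta(K_0)$ lies in $[1,p^{-1/30}]$. Write $S_1=\{s\in S:s<L\}$, and let $k_\infty(S)$ be the sum of those elements of $S$ which are at least $6L$.

\begin{claim*}
There is an absolute constant $c_1>0$ such that, for every $\varphi\colon[0,\infty)\to[-1,1]$,
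\begin{equation}\label{eq:master}
\sum_{S\text{ tame}}w(S)\exp\Big(c_1p^2k_\infty(S)+\sum_{s\in S_1}\varphi(p^2s)\Big)\le\exp\Big(O\Big(\frac{\log K_0}{K_0\,p}\Big)\Big)Z_\varphi.
\end{equation}
\end{claim*}

\begin{proof}[Proof of claim]
Let $S$ be tame. Then $p\le(m-|S|)/N$ and $\nu/p=1+O(\theta)$, so~\eqref{eq:w} and Lemma~\ref{lem:Janson}(b) give
$$w(S)\le2\nu^{|S|}P_p(S)\le e^{O(\theta/p)}p^{|S|}P_p(S).$$
Join two integers in $(h+L,2h-2L]$ if their difference lies in $h-S$. Each $s\in S$ with $s\ge6L$ contributes $s-3L\ge s/2$ edges, and the maximum degree is at most $2C_0/p_0$. If $(h-S)\cup T$ is sum-free, then $T$ spans no edge of this graph and $(h-S_1)\cup T$ is sum-free. By Lemma~\ref{lem:window} these two events are independent. Hence, by Lemma~\ref{lem:Janson}(a),
$$P_p(S)\le Q_p(S_1)\,e^{-c_1p^2k_\infty(S)}.$$

It remains to sum over $S_1$ and $S_2=S\setminus S_1$. By~\eqref{eq:Zphi}, the sum over $S_1$ gives at most $Z_\varphi$. We have $k(S_2)\le C_0/p_0^3$, and so $|S_2|\le C_0/(K_0p_0)$. By Lemma~\ref{lem:parts} with $\eta=1/K_0$, the sum of $p^{|S_2|}$ over all such sets is at most $\exp\big(O(\log K_0/(K_0p))\big)$. Since $\theta\le1/K_0$, the claim follows.
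\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K_0=\theta^{-1/32}$ and $\varphi=0$. Since $p\le2\theta$, Theorem~\ref{thm:Z} gives $p\log Z_0=2\kappa+O(\theta^{1/32})$. By~\eqref{eq:master}, the tame sets have total weight at most $\exp\big((2\kappa+O(\theta^{1/40}))/p_0\big)$. Proposition~\ref{prop:tame} bounds the weight of the other sets, and Proposition~\ref{prop:lower} provides a matching lower bound. Thus
$$\mathrm{sf}(n,m)=\binom Nm\sum_Sw(S)=\exp\Big(\frac{2\kappa+O(\theta^{1/40})}{p_0}\Big)\binom Nm.$$
As $2/p_0=(1+O(1/n))\,n/m$ and $1/n\le\theta^3$, this is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Now $\theta\to0$. The law of $S=S(I)$ is proportional to $w$, and $\sum_Sw(S)=e^{(2\kappa+o(1))/p}$. By Proposition~\ref{prop:tame}, the set $S$ is tame with high probability. Let $\mu$ be the random measure on $[0,\infty)$ which places mass $p$ at $p^2s$ for each $s\in S$.

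Let $\varphi$, $\eps$ and $\tau$ be as in Lemma~\ref{lem:tilt}. Apply~\eqref{eq:master} to $\tau\varphi$ with $K_0=\theta^{-1/32}$, noting that $\varphi$ vanishes on $[K,\infty)$ for large $n$. By Markov's inequality,
$$\PP\Big(S\text{ is tame and }\int\varphi\,d\mu\ge\int_0^\infty\varphi f_*+2\eps\Big)\le e^{-(\tau\eps-o(1))/p}\to0.$$
The same holds for $-\varphi$. Hence $\int\varphi\,d\mu\to\int_0^\infty\varphi f_*$ in probability for every continuous $\varphi$ of compact support on $[0,\infty)$.

To control the tail of $\mu$, apply~\eqref{eq:master} with $\varphi=0$ and $K_0$ a large constant. By Theorem~\ref{thm:Z} and Markov's inequality,
$$\PP\big(S\text{ is tame and }p^3k_\infty(S)\ge\eps\big)\le\exp\Big(\frac1p\Big(O\Big(\frac{\log K_0}{K_0}\Big)+o(1)-c_1\eps\Big)\Big),$$
which tends to zero if $K_0$ is large in terms of $\eps$. So for each $\eps>0$ there is a $V\ge1$ such that $\int_V^\infty v\,d\mu(v)\le\eps$ with high probability.

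The limiting measure $f_*(v)\,dv$ has no atoms and has a finite first moment. It follows that $\mu([t,\infty))\to\int_t^\infty f_*$, uniformly in $t\ge0$, and that $\int v\,d\mu(v)\to\int_0^\infty vf_*(v)\,dv$, both in probability. Since $p=(1+o(1))2m/n$ and $0\le n/2-h\le1/2$, these are the two assertions of the theorem.
\end{proof}

\end{document}
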